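\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\para}[1]{\paragraph{#1}}
\newcommand{\Push}{\textsc{Push}}
\newcommand{\Pull}{\textsc{Pull}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Deterministic Tilt Cycles With and Without a Domino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider tiles that slide on a board while a fixed cycle of global directions is repeated. Avila-Jimenez et al.\ proved that relocation, reconfiguration, occupancy, and vacancy are PSPACE-complete in this setting when one domino accompanies the singleton tiles. They asked what happens without the domino, how short the cycle can be in the Single-Step model, and which cycles are easy. We answer these three questions. With singletons alone, \emph{relocation} and labeled \emph{reconfiguration} remain PSPACE-complete under the clockwise rotation, in both the Full-Tilt and Single-Step models. In contrast, \emph{occupancy}, \emph{vacancy}, and unlabeled reconfiguration are in P. The hardness result extends to a dichotomy over all cycles: either a cycle passes a simple syntactic test and relocation of singletons is PSPACE-complete, or it fails the test and all of the problems are in P for arbitrary polyominos. Finally, with one domino, all of the problems are PSPACE-complete for a Single-Step cycle of length 4. The previously proved length was 280, and 4 is optimal unless $\mathrm{P}=\mathrm{PSPACE}$.
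\end{abstract}

\section{Introduction}
In the tilt models of motion planning, every polyomino on a board with fixed walls obeys the same external signal. A signal moves the polyominos as far as they can go (\emph{Full-Tilt}) or by one unit (\emph{Single-Step}). This paper concerns the case in which the controller makes no choices and repeats one cycle of directions forever, such as the rotation $\langle u,r,d,l\rangle$.

\para{Motivation and Previous Work.}
When the signals may be chosen freely, relocation and reconfiguration are PSPACE-complete even for $1\times1$ tiles~\cite{soda20,cccg20}. Recent work extends such results to boards without interior obstacles and to vacancy~\cite{simple}. These reductions depend on the controller's choices. For a repeated cycle, Becker et al.~\cite{becker} built logic gates and counters, and showed that dual-rail fan-out cannot be built from singletons alone.

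The closest work to ours is by Avila-Jimenez et al.~\cite{source}. They simulate space-bounded Turing machines with singletons and one domino under the Full-Tilt rotation, and deduce that the four standard reachability problems are PSPACE-complete. For Single-Step they use a cycle of length 280, and they announce length 40 without proof. They leave the case of singletons open. Fekete et al.~\cite{automata} then showed that, with singletons and a repeated rotation, it is NP-hard to decide whether a given \emph{set} of locations is ever covered. To our knowledge, the four standard problems have remained open for singletons.

\subsection{Our Focus and Results}
We determine the complexity of these problems for singletons, for every cycle and in both models. The answer depends on whether the cycle is \emph{complete}, which informally means that it can produce net motion in all four directions (Section~\ref{sec:prelim}). The rotation is complete in both models. Table~\ref{tab:results} gives an overview.

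\begin{table}[t]\small\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Model & Cycle & Pieces & Relocation, & Occupancy, Vacancy, & Ref.\\
 & & & Reconfiguration & Shape Reconfiguration & \\\hline\hline
FT, SS & any complete & singletons & \textbf{PSPACE-C} & \textbf{P} & Thms.~\ref{thm:hard}, \ref{thm:unlabeled}\\\hline
FT, SS & any other & any polyominos & \textbf{P} & \textbf{P} & Thm.~\ref{thm:easy}\\\hline
SS & $\langle u,r,d,l\rangle$ & one domino & \textbf{PSPACE-C} & \textbf{PSPACE-C} & Thm.~\ref{thm:domino}\\\hline\hline
FT & $\langle u,r,d,l\rangle$ & one domino & PSPACE-C & PSPACE-C & \cite{source}\\\hline
SS & length 280 & one domino & PSPACE-C & PSPACE-C & \cite{source}\\\hline
\end{tabular}
\caption{Complexity under a repeated cycle, with new results in bold. FT is Full-Tilt and SS is Single-Step. ``One domino'' means singletons together with one domino.}
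\label{tab:results}
\end{table}

\para{Hardness without a Domino.}
Relocation and reconfiguration of singletons are PSPACE-complete for every complete cycle (Section~\ref{sec:hard}). The reduction needs no fan-out. It uses a nearly full board whose empty locations act as clocks and carry one marked tile through an exponentially long product of permutations.

\para{Polynomial-Time Cases.}
If labels are ignored, then after polynomially many cycles the singletons move by one fixed permutation of the board (Section~\ref{sec:easy}). Thus occupancy, vacancy, and unlabeled reconfiguration are in P, and the covering problem of~\cite{automata} is NP-complete. For a cycle that is not complete, every problem is in P whatever the pieces are.

\para{The Shortest Single-Step Cycle.}
With one domino, all of the problems are PSPACE-complete for the Single-Step cycle $\langle u,r,d,l\rangle$ (Section~\ref{sec:domino}). Every shorter cycle is easy.

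\subsection{Additional Related Work}
We use several known ideas. The duality between Single-Step vacancies and Full-Tilt tiles appears in~\cite{cccg20,fill}. The permutation produced by a vacancy on a closed walk is the basis of Wilson's analysis of sliding puzzles~\cite{wilson}. Our commutator programs are Barrington's~\cite{barrington}, and their use at exponential length to capture PSPACE is due to Cai and Furst~\cite{caifurst}. Clocks with coprime periods go back to Stockmeyer and Meyer~\cite{sm}, and unary automata also underlie the NP-hardness result of~\cite{automata}. The layout in Section~\ref{sec:domino} adapts the routing of a permutation in one rotation from~\cite{becker}.

The maps in Section~\ref{sec:unlabeled} are nonexpansive maps of the hypercube, whose periodic points and convergence were studied by Feder~\cite{feder}. Lemma~\ref{lem:converge} belongs to that theory. We give a direct proof of it, and claim as new only its application to tilt systems.

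\section{Preliminaries}\label{sec:prelim}

\textbf{Boards and Moves.}
We use the model of~\cite{source}. A board is a rectangle of open and blocked cells, and $N$ denotes the number of open cells. Non-bonding polyominos occupy disjoint sets of open cells. A \emph{step} in a direction $\delta\in\{u,r,d,l\}$ translates by one unit the largest set of polyominos that can be translated without overlap. A \emph{tilt} repeats the step until nothing changes. A \emph{move} is a tilt in Full-Tilt and a step in Single-Step. A \emph{hole} is an unoccupied open cell. A \emph{segment} is a maximal horizontal or vertical line of consecutive open cells.

\textbf{Problems.}
A \emph{cycle} is a fixed nonempty word $w$ of directions. Given a configuration, we apply $www\cdots$ and ask whether, after some number of moves,
\begin{itemize}\setlength\itemsep{0em}
\item a given cell is occupied (\emph{occupancy}) or is a hole (\emph{vacancy});
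\item a given polyomino is at a given position (\emph{relocation});
\item each polyomino is at its own given position (\emph{reconfiguration});
\item a given configuration is reached when labels are ignored (\emph{shape reconfiguration}).
\end{itemize}
All five problems are in PSPACE, by simulation with a counter.

\textbf{Complete Cycles.}
Read $w$ cyclically and cut it into \emph{runs}, the maximal blocks of letters on one axis. A direction $\delta$ is \emph{effective}
\begin{itemize}\setlength\itemsep{0em}
\item in Full-Tilt, if some run ends with $\delta$;
\item in Single-Step, if some run has a suffix in which $\delta$ occurs more often than its opposite.
\end{itemize}
The cycle is \emph{complete} if all four directions are effective. For example, $\langle u,u,d,r,r,l\rangle$ is complete in Single-Step only, and $\langle u,d,r,l\rangle$ is complete in neither model.

\begin{lemma}\label{lem:axis}
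Fix a configuration and a direction $\delta$. Each polyomino has an interval of positions along the axis of $\delta$, numbered $0,\dots,H$ in direction $\delta$, with $H<N$. These intervals are unchanged by moves on that axis. A step in direction $\delta$ takes position $h$ to $\min(h+1,H)$, and the opposite step takes it to $\max(h-1,0)$. The two tilts take it to $H$ and to $0$.
\end{lemma}
\begin{proof}
Let $\delta=r$. Horizontal moves preserve the order of tiles and blocked cells in every row. The placements with this order are the integer vectors $x$ of horizontal offsets that satisfy certain constraints of the forms $x_p-x_{p'}\ge c$ and $a_p\le x_p\le b_p$. This set is closed under coordinatewise minimum and maximum, so it has a least element $L$ and a greatest element $U$. A step right produces the greatest such vector that is at most $x+\mathbf 1$. This is $\min(x+\mathbf 1,U)$, because that vector satisfies all of the constraints. A step left is symmetric. The interval of $p$ is $[L_p,U_p]$.
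\end{proof}

In a segment that contains only singletons, $H$ is the number of holes in the segment and $h$ is the number of holes behind the tile. For a run $R$ on the axis of $\delta$, let $\varphi_{R,H}$ be the map it induces on $\{0,\dots,H\}$.

\begin{lemma}\label{lem:runs}
If $\delta$ is not effective, then $\varphi_{R,H}(h)\le h$ for all $R,H,h$. If $\delta$ is effective, there is an integer $1\le k_\delta\le|w|$ such that $\varphi_{R,k_\delta-1}(0)=0$ for every run $R$ on its axis, and $\varphi_{R,k_\delta}(0)=1$ for at least one of them. We say that such a run \emph{carries} $\delta$. Every run carries its last letter.
\end{lemma}
\begin{proof}
Every move is $1$-Lipschitz, so $\varphi_{R,H}(h)\le h+\varphi_{R,H}(0)$. In Full-Tilt, $\varphi_{R,H}(0)$ is $H$ if $R$ ends with $\delta$ and is $0$ otherwise. In Single-Step, induction on the steps gives
\[\varphi_{R,H}(0)\le\varphi_{R,H+1}(0)\le\varphi_{R,H}(0)+1.\]
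For $H\ge|R|$ this value is the largest surplus of $\delta$ over its opposite in a suffix of $R$, the empty suffix included. Hence, in both models, $\delta$ is effective exactly when some $\varphi_{R,H}(0)$ is positive. Let $k_\delta$ be the least $H$ for which this happens. Finally, $\varphi_{R,1}(0)=1$ whenever $R$ ends with $\delta$.
\end{proof}

\textbf{Permutations.}
Products are read from left to right, and $[x,y]=xyx^{-1}y^{-1}$. If $z$ is the only point moved by both $x$ and $y$, then
\begin{equation}\label{eq:comm}
[x,y]=\bigl(z\ \ y^{-1}(z)\ \ x^{-1}(z)\bigr).
\end{equation}
In particular, every 3-cycle on five points is a commutator of two 3-cycles on those points.

\section{PSPACE-Hardness with Singleton Tiles}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every complete cycle, in Full-Tilt and in Single-Step, relocation and reconfiguration are PSPACE-complete when all polyominos are singletons. Reconfiguration remains so if just one tile is distinguished and the others are interchangeable. In particular, these statements hold for $\langle u,r,d,l\rangle$ in both models.
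\end{theorem}

Fix the model and a complete cycle $w$. Constants in this section may depend on $w$.

\para{Design.}
We reduce from the PSPACE-complete problem of evaluating
$\Psi=\exists x_1\forall x_2\cdots\exists x_{n-1}\forall x_n\,\psi$, where $\psi$ is in CNF~\cite{sm}. We first express $\Psi$ as a product of permutations, whose $t$-th factor is computed by a short program from the residues of $t$ modulo small primes. We then build a closed track for each prime. A hole that travels around a track permutes the tiles on a small part of it, called its ring. A conveyor passes through all of the rings and lets them act on seven common registers.

\subsection{Clocked Programs}
Let $p_1=2,p_2,\dots,p_m$ be the first $m$ primes and let $M$ be their product. An \emph{instruction} is a triple $(\pi,i,a)$, where $\pi$ is a 3-cycle on $\{1,\dots,7\}$. It is \emph{active} at time $t$ if $t\equiv a\pmod{p_i}$. A \emph{clocked program} is a list of instructions. Its value $g(t)$ is the product, in order, of the permutations of the instructions active at time $t$. Put $\alpha=(1\ 2\ 3)$ and $\beta=(2\ 6\ 7)$.

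\begin{lemma}\label{lem:program}
From $\Psi$ one can compute in polynomial time a clocked program, with $m=3n+1$, such that:
\begin{enumerate}\setlength\itemsep{0em}
\item each of $g(0),\dots,g(M-2)$ fixes $6$ and $7$;
\item their product is $\alpha$ if $\Psi$ is true, and the identity otherwise;
\item $g(M-1)=\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Barrington's recursion twice. For each 3-cycle $\pi$, fix 3-cycles $\pi',\pi''$ with $[\pi',\pi'']=\pi^{-1}$, supported in $\{1,\dots,5\}$ whenever $\pi$ is. For a NAND formula $E$, define a word $W(E,\pi)$ as follows. A leaf gives the letter $\pi$ if it is true and the identity otherwise. If $E=\mathrm{NAND}(E_0,E_1)$, then
\begin{equation}\label{eq:barr}
W(E,\pi)=W(E_0,\pi')\;W(E_1,\pi'')\;W(E_0,\pi'^{-1})\;W(E_1,\pi''^{-1})\;\pi .
\end{equation}
By induction, the product of $W(E,\pi)$ is $\pi$ if $E$ is true and the identity otherwise.

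Two levels of NAND gates compute an OR of ANDs. So $\Psi$ is the value of the complete NAND tree $E_\Psi$ of depth $n$ with leaves $\psi(x)$, $x\in\{0,1\}^n$. Pad the word of each depth-$j$ subtree with identities so that it has eight blocks of length $8^{j-1}$. The first four blocks are the recursive words in~\eqref{eq:barr}, and the fifth begins with $\pi$. Let $\lambda(t)$ be the letter in position $t$ of the padded word $W(E_\Psi,\alpha)$, for $0\le t<8^n$. Set $\lambda(t)=1$ for $8^n\le t\le M-2$, and $\lambda(M-1)=\beta$. As $M\ge2\cdot8^n$, this defines a function with the three required properties.

For every 3-cycle $\pi$, we now construct a bounded fan-in circuit of depth $O(\log|\Psi|)$ that tests whether $\lambda(t)=\pi$. Its inputs are the truth values of the conditions $t\equiv a\pmod{p_i}$. We use the standard fact that iterated addition and comparison of binary numbers have logarithmic-depth circuits constructible in polynomial time (see~\cite{bch}).

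Let $e_i\in[0,M)$ be congruent to $t$ modulo $p_i$ and to $0$ modulo the other primes. Each bit of $e_i$ is an OR of inputs. The number $t$ is the unique member of $\{\sum_ie_i-jM:0\le j<m\}$ in $[0,M)$, so its bits can be computed in logarithmic depth. Suppose $t<8^n$, with octal digits $d_1,\dots,d_n$. A fixed finite automaton reads these digits and follows~\eqref{eq:barr}, remembering the current 3-cycle. It finds either that $\lambda(t)$ is a specified constant, or that it is a specified 3-cycle conditioned on the leaf $\psi(d_1\bmod2,\dots,d_n\bmod2)$. Its transitions can be composed in a balanced tree, and $\psi$ can be evaluated in logarithmic depth. The remaining values of $t$ are handled by comparisons.

Unfold this circuit into a NAND formula $E_\pi$ of logarithmic depth. The word $W(E_\pi,\pi)$ has polynomial length and is a clocked program. Indeed, a leaf is an instruction, and an unconditional letter $\tau$ is the pair $(\tau,1,0),(\tau,1,1)$. Concatenating these programs over all $\pi$ gives $g(t)=\lambda(t)$.
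\end{proof}

\subsection{Gadgets}

\subsubsection{Tracks}
We begin time at the start of a run. If $w$ starts in the middle of that run, we apply the earlier letters of the run to the configuration constructed below, and output the result.

A \emph{beat} consists of the $q$ runs in two repetitions of $w$. Assign to each run of a beat a direction that it carries, so that all four directions are used. To do this, first give every run its last letter. At most one direction on each axis is then missing, and we assign it to a run of the second repetition that carries it. The \emph{heading} of a run is the opposite of its assigned direction. This is the direction in which holes will travel.

A \emph{track} is a closed axis-parallel curve whose legs correspond, in cyclic order, to the runs of a whole number of beats. Each leg points in the heading of its run. Let $G=2|w|$. A family of tracks is \emph{clean} if all corner coordinates are divisible by $G$ and any two parallel legs are disjoint.

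To make a board from a clean family, open the cells of all legs. Also extend each leg backward past its starting corner by a \emph{stub} of $k_\delta-1$ cells, where $\delta$ is the direction assigned to its run. (For the rotation, all stubs are empty.) Stubs are shorter than $G/2$. Hence each leg with its stub is a segment, and every other segment is a single cell.

\begin{lemma}\label{lem:follow}
Suppose that before a run there is a \emph{resting} hole in every stub cell, there are \emph{traveling} holes at some starting corners of legs that correspond to this run of the beat, and all other cells hold singletons. The run takes each traveling hole to the end of its leg and shifts the tiles of that leg back by one cell. It has no other net effect. During the run, no tile gets farther than $|w|$ cells from where it started.
\end{lemma}
\begin{proof}
Consider a leg parallel to the run, with assigned direction $\delta$. Its last cell starts a perpendicular leg, and its interior cells are not corners. So its segment has holes only in the stub and possibly at the starting corner. Every tile of the segment is therefore at position $h=0$ with respect to $\delta$. Without a traveling hole, $H=k_\delta-1$ and every tile ends at position $0$. With one, $H=k_\delta$ and the run carries $\delta$, so every tile ends at position $1$. In both cases $H\le|w|$.
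\end{proof}

Thus traveling holes follow their tracks independently. Different holes use disjoint segments in a run. We may therefore think of each as walking one cell at a time and swapping with the tiles it meets.

The next lemma lets us draw tracks without regard to $w$. A \emph{skeleton} is a family of closed axis-parallel curves with integer corners, in which consecutive legs are perpendicular and parallel legs are disjoint. Two skeleton legs that meet are either consecutive or cross in their interiors. Put $\Lambda=20qG$, and call two objects \emph{near} if they are within distance $\Lambda/10$ in each coordinate.

\begin{lemma}\label{lem:trace}
A skeleton, scaled by $\Lambda$, can be converted in polynomial time into a clean family of tracks with the following properties.
\begin{enumerate}\setlength\itemsep{0em}
\item A curve with $s$ legs becomes a track of $s$ beats. Its $j$-th beat contains a \emph{long leg} that runs near the $j$-th skeleton leg, with its ends near the ends of that leg. The other, \emph{short}, legs lie near the corner between the preceding and following long legs.
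\item Each skeleton crossing gives one crossing of two long legs. Every other meeting of legs is near a skeleton corner, and involves only the short and long legs of that corner.
\end{enumerate}
\end{lemma}
\begin{proof}
For each heading, fix one run of the beat that has it. In beat $j$, the long leg corresponds to the fixed run for the heading of skeleton leg $j$. All remaining runs get short legs.

We specify the coordinate at which each leg ends, along its own axis. A long leg ends at the same coordinate as its scaled skeleton leg. Suppose a short leg is the $i$-th leg on its axis since the last long leg on that axis, and that this long leg ended at $\xi$. Then the short leg ends at $\xi+iG$ or $\xi-iG$, according as its heading is positive or negative. These rules define a closed curve. We have $i<2q$, so all offsets are at most $\Lambda/10$. A short leg starts at an offset of absolute value $(i-1)G$, so it points in the required heading. So does a long leg, since scaled skeleton legs have length at least $\Lambda$. This proves the first property.

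Group the vertical legs according to the last long horizontal leg before them. Each group lies near one vertical skeleton leg, and its members have distinct $x$-coordinates. Different groups lie near disjoint skeleton legs, which are at distance at least $\Lambda$. Hence vertical legs are pairwise disjoint, and likewise horizontal legs. If a vertical and a horizontal leg meet, then the skeleton legs of their groups meet too, and the two meeting points are near each other. This gives the second property.
\end{proof}

\subsubsection{Rings}
For integers $X,Y$ and $a,h\ge1$, define a \emph{figure-eight} with center $(X,Y)$ as follows. Its first four legs are
\[(X,Y+h)\to(X,Y-2)\to(X-a,Y-2)\to(X-a,Y)\to(X+2,Y).\]
Then, for $j=1,\dots,h$, it goes north by one unit and then horizontally. The horizontal leg ends at $x=X+1$ for odd $j<h$, at $x=X+2$ for even $j<h$, and at $x=X$ for $j=h$. The curve has $2h+4$ legs, and crosses itself only at its center.

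Our skeleton consists of the following figure-eights (Figure~\ref{fig:skeleton}).
\begin{itemize}\setlength\itemsep{0em}
\item For $0\le i\le m+1$, curve $i$ has center $(4i+2,1)$ and $a=1$. Curve $0$ is the \emph{helper}, curves $1,\dots,m$ are the \emph{clocks}, and curve $m+1$ is the \emph{output}.
\item The \emph{conveyor} has center $(4m+10,0)$ and $a=4m+10$.
\end{itemize}
The heights $h$ will be chosen later. Apart from the centers, the only crossings are those of the fourth conveyor leg with the first and third legs of each other curve. Apply Lemma~\ref{lem:trace}.

\begin{figure}[t]\centering
\begin{tikzpicture}[scale=.5]
\draw[very thick] (14,3)--(14,-2)--(0,-2)--(0,0)--(16,0)--(16,1)--(15,1)--(15,2)--(16,2)--(16,3)--cycle;
\foreach \X in {2,6,10}{
\draw (\X,4)--(\X,-1)--(\X-1,-1)--(\X-1,1)--(\X+2,1)--(\X+2,2)--(\X+1,2)--(\X+1,3)--(\X+2,3)--(\X+2,4)--cycle;
\fill (\X,1) circle (.15);}
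\fill (14,0) circle (.15);
\node at (3,4.6) {\small helper};
\node at (7,4.6) {\small clock};
\node at (11,4.6) {\small output};
\node at (15,3.6) {\small conveyor};
\end{tikzpicture}
\caption{The skeleton with one clock. Dots mark the centers. Each ring is the rectangle below and to the left of its center. The zigzags set the periods.}
\label{fig:skeleton}
\end{figure}

The \emph{center} $c$ of a track is the crossing of its first and fourth long legs. Its \emph{ring} is the walk $c=v_0,v_1,\dots,v_s=c$ between these two passages, which lies within the first four beats. The \emph{ring cells} are the cells of this walk other than $c$. The rest of the track avoids them. The rings do not depend on the heights $h$, because the last skeleton leg always heads west and ends at $x=X$.

Suppose one hole walks around a ring whose cells are all occupied. Both at the start and at the end, the hole is at $c$, so the tiles on the ring cells are permuted among those cells. Call this permutation $\gamma_i$ for track $i$, and $\rho$ for the conveyor.

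If the walk visits each of $v_{j-1}$ and $v_j$ only once, the permutation sends $v_j$ to $v_{j-1}$. A ring has $O(1)$ legs, so this rule covers all but $O(1)$ cells. Every cycle of the permutation contains one of the exceptional cells. A ring has $O(m)$ cells, so $\rho$ and all $\gamma_i$ have order $m^{O(1)}$.

Call the part of the conveyor's fourth long leg with $\Lambda/2\le x\le\Lambda(4m+19/2)$ the \emph{belt}. The permutation $\rho$ shifts it by one cell. Number the cycle of $\rho$ that contains the belt by $\mathbb Z_\ell$, with $\rho(z)=z+1$. Ring $i$ meets the conveyor in two belt cells $a_i$ and $a_i+d_i$, where the intervals $[a_i,a_i+d_i]$ are disjoint subintervals of the belt. The other cells of ring $i$ belong to no other track, and we call them \emph{private}. Within distance $\Lambda/2$ of the belt, $\gamma_i$ shifts each of its two crossing legs by one cell. In particular, it moves both crossing cells, and their preimages are private.

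\begin{lemma}\label{lem:word}
For any clock $i$ and distinct belt cells $a,b,c$, one can compute a word of length $m^{O(1)}$ in the letters $\rho,\gamma_0,\gamma_i$ whose product is $(a\ b\ c)$, and whose product becomes the identity when all letters $\gamma_i$ are deleted.
\end{lemma}
\begin{proof}
Since the orders are polynomial, we may write inverses as positive powers. For $z\in\mathbb Z_\ell$, let
\[x_z=\rho^{-(z-a_i)}\gamma_i\,\rho^{z-a_i},\qquad y_z=\rho^{-(z-a_0-d_0)}\gamma_0\,\rho^{z-a_0-d_0}.\]
Then $x_z$ moves only $z$, $z+d_i$, and private cells of ring $i$. Similarly, $y_z$ moves only $z-d_0$, $z$, and private cells of ring $0$. As $d_0+d_i<\ell$, the only point moved by both is $z$. By~\eqref{eq:comm},
\[\theta_z=[x_z,y_z]=(z\ e\ f),\]
where the private cells $e=\gamma_0^{-1}(a_0+d_0)$ and $f=\gamma_i^{-1}(a_i)$ do not depend on $z$. Direct multiplication gives $\theta_c^{-1}\theta_a\theta_b^{-1}\theta_c=(a\ b\ c)$. Deleting $\gamma_i$ makes every $x_z$, and hence every $\theta_z$, the identity.
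\end{proof}

\subsection{Execution Walkthrough}
Choose seven belt cells as \emph{registers} $1,\dots,7$. Register $6$ is a crossing cell of the output ring, and the other six lie only on the conveyor. Take the program of Lemma~\ref{lem:program}. Replace each instruction $(\pi,i,a)$ by the word of Lemma~\ref{lem:word} for $\pi$ and clock $i$, and tag its letters $\gamma_i$ with the residue $a$. Append $G$ copies of $\gamma_{m+1}$. Let $K$ be the length of the resulting word. It is polynomial, and it does not depend on the heights.

A \emph{slot} is four beats, and a \emph{round} is $K$ slots. Choose the heights so that the track of clock $i$ has $4Kp_i$ beats and every other track has $4K$ beats. For each letter, in position $s\in\{0,\dots,K-1\}$, put one traveling hole on the track that the letter names. Place it so that it begins the first beat of its track at the start of slot $s$:
\begin{itemize}\setlength\itemsep{0em}
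\item in the rounds $t\equiv a\pmod{p_i}$, if the letter is $\gamma_i$ with tag $a$;
\item in every round, if the letter has no tag.
\end{itemize}
These holes start at distinct corners. Put resting holes in the stubs and singletons everywhere else. The \emph{marked tile} is the one in register $1$.

Let $Z$ be the set of all ring cells. By Lemma~\ref{lem:follow}, in each slot at most one hole passes through a center or through $Z$, and it completes its ring within the slot. So at slot boundaries $Z$ is full, and no tile has entered or left it. In round $t$, the tiles of $Z$ undergo the letters of our word in order, except that the letters $\gamma_i$ of inactive instructions are skipped. By Lemma~\ref{lem:word},
\begin{equation}\label{eq:round}
\text{round $t$ permutes the tiles of $Z$ by } g(t)\,\eta,\qquad\text{where }\eta=\gamma_{m+1}^{\,G}.
\end{equation}

\subsection{Complexity Results}
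\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let the target $z^*$ be the image of register $6$ under $\eta$. It is a private cell of the output ring, $G$ cells from the belt. Note that $\eta$ fixes registers $1,\dots,5$.

Suppose $\Psi$ is true. By~\eqref{eq:round}, the marked tile is in register $\alpha(1)=2$ after $M-1$ rounds. In the next round, $\beta$ takes it to register $6$ and $\eta$ takes it to $z^*$.

Suppose $\Psi$ is false. The marked tile returns to register $1$ after $M-1$ rounds, and $\beta$ fixes it. Since $g$ has period $M$, this repeats forever. Thus the marked tile is in one of the registers $1,\dots,5$ throughout every slot of the output ring. No other slot has a net effect on the private cells of that ring. Hence the marked tile is never in such a cell at the boundary of a run. To reach $z^*$ during a run, it would have to start on the same leg within distance $|w|<G$ of $z^*$, and all such cells are private. So it never reaches $z^*$. This proves the claim for relocation.

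For reconfiguration, we compute the labeled configuration $C^*$ that occurs after $M$ rounds \emph{if} $\Psi$ is true. All holes are then at their initial positions. The tiles of $Z$ have undergone $\alpha\,\eta^{M-1}\beta\,\eta$. The remaining tiles stay on their own tracks. On a track with a period of $p$ rounds, where $p\in\{1,p_1,\dots,p_m\}$, they undergo the same permutation in each period. We find it by simulation and raise it to the power $M/p$ by repeated squaring. So $C^*$ is computable in polynomial time without evaluating $\Psi$.

If $\Psi$ is true, then $C^*$ is reached. If $\Psi$ is false, it is not, because $C^*$ has the marked tile at $z^*$. The same argument applies when the unmarked tiles are interchangeable.
\end{proof}

\section{Polynomial-Time Cases}\label{sec:easy}

\subsection{Singletons without Labels}\label{sec:unlabeled}

\begin{theorem}\label{thm:unlabeled}
In both models, occupancy, vacancy, and shape reconfiguration for singletons are in P, even if the cycle is part of the input.
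\end{theorem}

Let $F$ be the set of open cells, and let $f(X)$ be the occupied set after applying $w$ to the occupied set $X$. Clearly $|f(X)|=|X|$. The map $f$ is also \emph{monotone}: $X\subseteq Y$ implies $f(X)\subseteq f(Y)$. To see this, number a segment $1,\dots,s$ in the direction of a step. Cell $j$ is occupied after the step exactly when, before it, cell $j-1$ was occupied or all of $j,\dots,s$ were occupied. This condition is monotone, and a tilt is the same as $N$ steps.

\begin{lemma}\label{lem:converge}
Let $f:2^F\to2^F$ be monotone and size-preserving, with $|F|=N$. There is a permutation $\sigma$ of $F$ such that $f^{t+1}(X)=\sigma(f^t(X))$ for all $X$ and all $t\ge N^4$. It can be found with polynomially many evaluations of $f$.
\end{lemma}
\begin{proof}
\emph{Periodic sets.} Choose $e\ge1$ with $f^{2e}=f^e$. The family $\mathcal P$ of periodic sets is both the image of $f^e$ and its family of fixed sets. For $X,Y\in\mathcal P$, monotonicity gives $f^e(X\cap Y)\subseteq X\cap Y$ and $f^e(X\cup Y)\supseteq X\cup Y$. Comparing sizes shows that $\mathcal P$ is closed under intersection and union. The image under $f^e$ of a chain of sets of sizes $0,1,\dots,N$ is such a chain in $\mathcal P$. So any two cells are separated by a member of $\mathcal P$.

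Let $I_c$ be the least member of $\mathcal P$ that contains $c$, and write $b\preceq c$ if $b\in I_c$. By separation this is a partial order, and $\mathcal P$ is exactly its family of down-closed sets, or \emph{ideals}. On $\mathcal P$, the map $f$ has the monotone inverse $f^{e-1}$. It therefore preserves unions and permutes the sets $I_c$, which are the nonempty ideals that are not unions of two smaller ideals. Define $\sigma$ by $f(I_c)=I_{\sigma(c)}$. Then $\sigma$ is an automorphism of $\preceq$, and $f(I)=\sigma(I)$ for every ideal $I$.

\emph{A potential.} Since $f^t(X\cap Y)\subseteq f^t(X)\cap f^t(Y)$, we have
\begin{equation}\label{eq:cap}
|f^t(X)\cap f^t(Y)|\ge|X\cap Y|\qquad\text{for all }X,Y,t.
\end{equation}
Let $\hgt(c)\in\{0,\dots,N-1\}$ be the height of $c$ in $\preceq$. The sets $J_j=\{c:\hgt(c)<j\}$ are $\sigma$-invariant ideals. Put
\[\Phi(X)=\sum_{c\in X}\hgt(c)=\sum_{j=1}^N|X\setminus J_j|.\]
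By~\eqref{eq:cap} with $Y=J_j$, we have $\Phi(f(X))\le\Phi(X)$. If equality holds, then $|f(X)\cap J_j|=|X\cap J_j|$ for all $j$. In that case, for $c\in X$ of height $j$, inequality~\eqref{eq:cap} with the ideal $Y=J_j\cup\{c\}$ gives $\sigma(c)\in f(X)$. So each application of $f$ either lowers $\Phi$ or acts as $\sigma$ on the current set.

\emph{Progress.} Suppose $X$ is not an ideal. Then some $c\in X$ covers some $b\notin X$ in the order. Let $I=I_c\setminus\{b,c\}$. The sets $I$, $I\cup\{b\}$, and $I_c$ are ideals, while $I\cup\{c\}$ is not. Choose $1\le L\le N^2$ such that $\sigma^L$ fixes $b$ and $c$. Then $f^L$ fixes $I$ and $I_c$, so $f^L(I\cup\{c\})$ lies between them. It cannot be $I\cup\{c\}$, which is not periodic. So it is $I\cup\{b\}$, and~\eqref{eq:cap} gives
\[|f^L(X)\cap(I\cup\{b\})|\ \ge\ |X\cap I|+1\ >\ |\sigma^L(X)\cap(I\cup\{b\})|.\]
Hence $f^L(X)\ne\sigma^L(X)$, and $\Phi$ drops within $N^2$ applications of $f$. As $0\le\Phi<N^2$, the set $f^{N^4}(X)$ is an ideal.

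\emph{Finding $\sigma$.} Apply $f^{N^4}$ to a chain of sets of sizes $0,\dots,N$, obtaining ideals $Y_0\subset\dots\subset Y_N$. Then $\sigma$ sends the cell of $Y_j\setminus Y_{j-1}$ to the cell of $f(Y_j)\setminus f(Y_{j-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlabeled}]
By considering each cyclic shift of $w$, it suffices to inspect the configurations after whole repetitions. After $N^4$ repetitions, the state of each cell is periodic with period at most $N$. So simulating $N^4+N$ repetitions decides occupancy and vacancy.

For shape reconfiguration with target $Y$, check the first $N^4$ repetitions directly, and let $X$ be the set reached. It remains to decide whether $\sigma^t(X)=Y$ for some $t\ge0$. On each cycle of $\sigma$, the valid values of $t$ form either the empty set or one residue class modulo a divisor of the cycle's length. A system of congruences is solvable exactly when each pair of them is, which can be tested in polynomial time.
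\end{proof}

\begin{corollary}
For singletons under a repeated rotation, deciding whether a given set of cells is ever fully occupied is NP-complete in both models.
\end{corollary}
\begin{proof}
Fekete et al.\ prove NP-hardness~\cite[Section 7.3]{automata}. If the set is ever covered, this happens within $N^4+N!$ repetitions. Such a time has polynomially many bits, and it can be checked by repeated squaring of $\sigma$.
\end{proof}

Lemma~\ref{lem:converge} also shows, with no complexity assumption, that the Turing machine simulation of~\cite{source} cannot be done with unlabeled singletons. Any occupancy pattern that ever appears on a set of $s$ cells does so within $N^4+N^s+1$ repetitions. So no board of polynomial size can display, in a region of constant size, the leading bit of an $n$-bit counter that advances at most once per rotation.

\subsection{Incomplete Cycles}

\begin{theorem}\label{thm:easy}
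If a cycle is not complete, then all five problems are in P for arbitrary polyominos.
\end{theorem}
\begin{proof}
By symmetry, assume that $u$ is not effective. If $w$ uses only one axis, take it to be the horizontal one. After a few initial moves, we may assume that $w$ begins at the start of a run. By Lemma~\ref{lem:runs}, no polyomino ends a vertical run higher than it began. So at most $N^2$ vertical runs change the configuration.

Within the first $(N^2+1)N$ repetitions of $w$, there are thus $N$ consecutive ones in which no vertical run changes the configuration. During these, the horizontal intervals of Lemma~\ref{lem:axis} are the same at every horizontal run. Each repetition then applies to each polyomino a fixed nondecreasing map of its interval, which has at most $N$ points. Iterating such a map reaches a fixed point within $N-1$ applications. So the last of these repetitions returns to its starting configuration, and nothing new happens afterward. Direct simulation decides all five problems.
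\end{proof}

\section{One Domino in the Single-Step Model}\label{sec:domino}

\begin{theorem}\label{thm:domino}
For the cycle $\langle u,r,d,l\rangle$ in Single-Step, all five problems are PSPACE-complete for singletons together with one domino.
\end{theorem}

Relocation and reconfiguration follow from Theorem~\ref{thm:hard} by adding an isolated domino. For the other three problems we give a construction that works in both models.

\para{Design.}
The board is again nearly full. If a segment has one hole, then a move sends the hole to the end of the segment and shifts everything it passes by one cell. After turning the board by $180^\circ$, we may assume that in each rotation the holes go north, east, south, and west, in that order. The holes take turns announcing bits. To announce $1$, a hole sweeps the domino along a corridor and back. Other holes detect the sweep and use it to compute later bits.

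\subsection{Stations}
Take \emph{stations} $1,\dots,n$, with $n\ge k+3$. Stations $1,\dots,k$ are \emph{probes}, station $n-1$ is \Pull, station $n$ is \Push, and the others are \emph{plain}. Each station $v$ has a successor $\nxt(v)$. Each probe also has a second successor $\hit(v)$, with $k<\hit(v)<n$. We set $\nxt(\Push)=1$ and $\nxt(\Pull)=k$.

Let $y_v=-4v$, except that $y_n=0$. Let $y'_v=4v$, except that $y'_{n-1}=0$. The \emph{home} of $v$ is $(-4v,y_v)$. Open the following cells:
\begin{itemize}\setlength\itemsep{0em}
\item for each $v$, a \emph{west column} at $x=-4v$ from $y_v$ to $y'_v$, and an \emph{east column} at $x=4v$ from $y'_v$ down to $y_{\nxt(v)}$;
\item for $v\ne n-1$, a \emph{north row} at $y=4v$ from $x=-4v$ to $4v$;
\item for $v\ne n$, a \emph{south row} at $y=-4v$ from $x=-4v$ to $4n$;
\item the \emph{corridor} at $y=0$ from $x=-4n$ to $4(n-1)$;
\item for each probe $v$, a \emph{ledge} at $y=-1$ from $x=-4v$ to $-4v+2$, and a \emph{chute} at $x=-4v+2$ from $y=-1$ down to $y_{\hit(v)}$.
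\end{itemize}
The corridor serves as the north row of \Pull\ and the south row of \Push. The domino is at \emph{position} $x$ if it occupies $(x,0)$ and $(x+1,0)$. We will only use positions $-4k-2\le x\le-5$. Holes start at distinct homes, and singletons fill the remaining cells.

\begin{lemma}\label{lem:stations}
In one rotation, a hole at the home of $v$ goes to the home of $\hit(v)$ if $v$ is a probe and the domino covers $(-4v,0)$ at the start of the rotation. Otherwise it goes to the home of $\nxt(v)$. This holds for all holes at once, provided their destinations are distinct. A hole leaving \Pull\ shifts the domino one cell west during the second move. A hole entering \Push\ shifts it one cell east during the fourth move. The domino does not otherwise move.
\end{lemma}
\begin{proof}
One cell of the domino has odd $x$-coordinate. The cell above it is blocked. The cell below it is either blocked or is the middle of a ledge. In the latter case it has a blocked cell beneath it, and it holds a singleton at every vertical move, since holes stop only at even $x$-coordinates. So the domino acts as a wall in vertical moves.

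Each listed line is a segment, except that a chute extends up by one corridor cell, which does not affect a hole going south. An unobstructed hole follows its west column, north row, and east column, and then the south row of $\nxt(v)$. A hole obstructed by the domino stops at $(-4v,-1)$. It then follows the ledge, the chute, and the south row of $\hit(v)$.

In the first three moves the holes use different segments because they came from different stations. In the fourth move they do so because their destinations differ. Only a hole leaving \Pull\ or entering \Push\ travels along the corridor, and it passes the domino when it does.
\end{proof}

\subsection{Announcing and Reading a Bit}
The \emph{rest position} of the domino is $-4k$. Choose a plain station \textsc{Exit}, and set
\[\nxt(1)=\Push,\quad\hit(1)=\Pull,\quad\nxt(k)=\Pull,\quad\hit(k)=\textsc{Exit}.\]
Let $D=4k-5$. In this section a \emph{round} is $T=4D+1$ rotations.

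To announce $1$, a hole starts the round at a plain station whose successor is \Push. It alternates between \Push\ and probe $1$, making its $j$-th push in rotation $2j-1$. After $D$ pushes the domino is at $-5$, and probe $1$ hits for the first time. The hole then alternates between \Pull\ and probe $k$, making its $j$-th pull in rotation $2D+2j$. After $D$ pulls the domino is at rest, and probe $k$ hits. The hole reaches \textsc{Exit} at the end of the round. To announce $0$, a hole follows a chain of plain stations that takes $T$ rotations and ends at \textsc{Exit}.

To read the bit, another hole follows plain stations so as to be at a probe $v$, with $2\le v\le k-1$, at the start of rotation $8(k-v)$. If the bit is $1$, the domino has then been pushed $4(k-v)$ times and covers $(-4v,0)$. If the bit is $0$, it is at rest and does not. The reader goes to one of two chains of plain stations, which delay it until the end of the round. Reading does not disturb the domino.

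\subsection{Complexity Results}
\begin{proof}[Proof of Theorem~\ref{thm:domino}]
Fix a polynomial-space Turing machine with a PSPACE-complete language. Write its successive configurations on a given input one after another, with the state attached to the scanned symbol. Pad each one, with a separator, to a common polynomial length $\nu\ge4$. This gives a sequence over a fixed alphabet with
\[c_j=\Theta(c_{j-\nu-1},c_{j-\nu},c_{j-\nu+1})\qquad(j>\nu)\]
for a fixed rule $\Theta$. We arrange that acceptance creates a special symbol $A$, and that $\Theta$ returns $A$ whenever one of its arguments is $A$. If the machine accepts, the sequence is eventually constant at $A$. Otherwise $A$ never occurs. We may assume that it does not occur in the first three configurations.

\emph{A recurrence on bits.} Encode each symbol as a block $110\,x_10\,x_20\cdots x_e0$ of a fixed length $B$, obtaining bits $b_0,b_1,\dots$. The pattern $11$ occurs only at the start of a block. Let $\mu=(\nu+2)B+1$. For $t\ge\mu$, the \emph{window}
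\[W_t=(b_{t-\mu+1},\dots,b_{t-\mu+4B+1})\]
reveals $t\bmod B$ and contains the three blocks that determine the block of $b_t$. So $b_t$ is a fixed function of $W_t$, which we extend arbitrarily to all strings of length $4B+1$. Call a window \emph{accepting} if it contains the whole block of $A$.

\emph{The board.} We use $\mu$ holes, each of which announces a bit once every $\mu$ rounds. Starting at \textsc{Exit}, a hole reads the next $4B+1$ bits by descending a complete binary decision tree, with a separate probe for each internal node. Thus $k$ is a constant. From each leaf, a separate chain of plain stations delays the hole until its next turn. It then announces the bit determined by that leaf.

Every station other than \Push, \Pull, $1$, and $k$ is reached at a fixed time after \textsc{Exit}. The holes are staggered by whole rounds, and only the announcing hole uses those four stations. So no two holes share a station, and Lemma~\ref{lem:stations} applies. We start at round $\mu$, with the domino at rest and each hole placed according to the bits among $b_1,\dots,b_{\mu-1}$ that it would have read. By induction, $b_t$ is announced in round $t$. The construction takes polynomial time.

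\emph{Shape reconfiguration and vacancy.} The unlabeled configuration at the start of a round is determined by the preceding $\mu$ bits. Let $C^*$ be the configuration obtained when these bits are a suffix of a long repetition of the block of $A$. If the machine accepts, then $C^*$ is reached. In $C^*$, some hole is at the home of a station $v^*$ in the delay chain of an accepting window. If the machine does not accept, no hole ever visits $v^*$, so its home is occupied after every move. This proves hardness of both problems.

\emph{Occupancy.} We make two changes. First, a hole that has read an accepting window no longer announces a bit. In its turn, it follows plain stations so as to be at \Pull\ at the start of rotation $4D$.

Second, we open a \emph{shaft} at $x=-4k-2$, for $|y|\le4n+2$. Let $z'$ be its bottom cell. We also open the cell $z=(-4k-1,-4n-2)$, just east of $z'$. Both $z$ and $z'$ start as holes. The new cells extend none of the lines listed earlier. As long as the domino does not cover $(-4k-2,0)$, the hole from $z'$ goes to the top of the shaft in the first move of each rotation and returns in the third. The hole at $z$ stays in place in the second move, since it is at the east end of its segment. In the fourth move that segment contains no tile. So $z$ stays empty.

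If the machine does not accept, this continues forever. Otherwise, consider the first accepting window $W_t$. The block of $A$ lies at its newest end, so $W_{t+1}$ is accepting too. Both windows were read before round $t$. In round $t$, the announcing hole pulls the domino to $-4k-1$. Probe $k$ still hits, and the hole exits on time. In round $t+1$, the next hole pulls the domino to $-4k-2$, during the second move of a rotation. The shaft hole is then stopped above the domino in the third move, and $z'$ keeps a tile. The fourth move puts that tile on $z$. Hence $z$ is ever occupied if and only if the machine accepts.
\end{proof}

\begin{corollary}
Unless $\mathrm{P}=\mathrm{PSPACE}$, the shortest Single-Step cycle for which relocation, reconfiguration, occupancy, and vacancy are PSPACE-complete has length 4, and the only such cycles of length 4 are the clockwise and counterclockwise rotations.
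\end{corollary}
\begin{proof}
A complete cycle contains all four letters. If it has length 4 and two opposite letters are cyclically adjacent, then they form a run whose first letter is not effective. So the only complete cycles of length at most 4 are the rotations. Apply Theorems~\ref{thm:easy} and~\ref{thm:domino}, using the symmetries of the grid.
\end{proof}

\section{Conclusion and Future Work}
For singletons, the five reachability problems are now classified for every cycle in both models. Following one labeled tile is PSPACE-complete exactly for the complete cycles, unless $\mathrm{P}=\mathrm{PSPACE}$. Occupancy, vacancy, and shape reconfiguration are always in P. One domino makes those three problems hard as well, already for the shortest possible Single-Step cycle. We leave the following questions open.

\begin{itemize}\setlength\itemsep{0em}
\item We proved Theorem~\ref{thm:domino} only for rotations. Does one domino make occupancy, vacancy, and shape reconfiguration PSPACE-complete for every complete cycle?
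\item Our domino construction spends $\Theta(\nu)$ rotations per machine step, whereas~\cite{source} spends $O(1)$ with a longer cycle. Is a constant rate possible with the Single-Step cycle of length 4?
\item Our boards have many interior obstacles. Does Theorem~\ref{thm:hard} hold for the simple boards studied in~\cite{simple}?
\item How far can the bound $N^4$ in Lemma~\ref{lem:converge} be lowered for tilt systems?
\end{itemize}

\end{document}
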